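\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\divH}{\operatorname{div}_H}
\title[Subexponential bounds for the primitive equations]{$H^1$-upper bounds for the primitive equations that are subexponential in the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study strong solutions of the three dimensional viscous primitive equations in a horizontally periodic box $\Omega$, with a Neumann or Dirichlet condition on the bottom.
For every admissible initial velocity $a \in H^1(\Omega)$ we bound the solution in $L^\infty(0,\infty;H^1(\Omega)) \cap L^2(0,\infty;\dot H^2(\Omega))$ by a polynomial in $\|a\|_{H^1(\Omega)}$ times $\exp(C\|a\|_{L^2(\Omega)})$.
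The best previous bound contains $\exp(C\|a\|_{L^2(\Omega)}^2)$ and requires $\partial_z a \in L^3(\Omega)$.
The proof rests on a nonincreasing modified energy that passes slowly from quadratic to quartic growth, and on a cancellation in the $L^2$-estimate for the vertical velocity.
In the Neumann case the bound persists under a class of small energy-conserving perturbations, and within that class the first power of $\|a\|_{L^2(\Omega)}$ in the exponent is optimal.
\end{abstract}
\maketitle

\section{Introduction}
The primitive equations model oceanic and atmospheric flows in hydrostatic balance.
Let $G = (0,1)^2$ and $\Omega = G \times (-h,0)$ with $h>0$. At constant temperature and salinity the equations read
\begin{equation} \label{PE}
	\partial_t v + u\cdot\nabla v - \Delta v + \nabla_H \pi = 0, \qquad \partial_z\pi = 0, \qquad \operatorname{div} u = 0 \qquad \text{in } \Omega\times(0,\infty).
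\end{equation}
Here $u = (v,w)$ consists of a horizontal velocity $v \in \mathbb R^2$ and a vertical velocity $w\in\mathbb R$, the pressure $\pi$ has mean zero, and the subscript $H$ marks operators acting in the horizontal variables $(x,y)$.
We prescribe $v|_{t=0} = a$. All functions are periodic in $(x,y)$, so we regard $G$ as a torus.
On the top $\Gamma_u = G\times\{0\}$ and the bottom $\Gamma_b = G\times\{-h\}$ we impose $w=0$, together with either
\begin{equation} \label{Neu}
	\partial_z v = 0 \quad\text{on } \Gamma_u\cup\Gamma_b
\end{equation}
(\emph{the Neumann case}) or
\begin{equation} \label{Dir}
	\partial_z v = 0 \quad\text{on } \Gamma_u, \qquad v = 0 \quad\text{on } \Gamma_b
\end{equation}
(\emph{the Dirichlet case}).
If $\bar\phi := \frac1h\int_{-h}^0\phi\,dz$ denotes the vertical average, then incompressibility amounts to
\begin{equation*}
	w = -\int_{-h}^z \divH v\,d\zeta, \qquad \divH\bar v = 0.
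\end{equation*}

Strong solutions with $H^1$ data were constructed locally in time in \cite{GMR01}.
Their global existence is due to Cao and Titi \cite{CaTi07} and, for a no-slip bottom, to Kukavica and Ziane \cite{KuZi07}.
Uniform-in-time bounds were obtained in \cite{Ju07}, and an $L^p$-theory with exponential decay in \cite{HiKa2016}.
Global existence depends on an \emph{a priori} estimate in $L^\infty_tH^1\cap L^2_tH^2$, \emph{the $H^1$-upper bound}, and our subject is the size of this bound for large data.
The explicit bounds in the works just cited are at least double exponential; see the comparison in \cite[Section 1]{Kas26}.

Kashiwabara \cite[Theorem 1]{Kas26} reduced the growth to a single exponential. Under the additional hypothesis $\partial_z a\in L^3(\Omega)$ he proved, for both boundary conditions, that
\begin{equation} \label{old}
	\|v(t)\|_{H^1(\Omega)}^2 + \int_0^t\|\nabla^2v\|_{L^2(\Omega)}^2\,ds \le B(a)\, e^{C\|a\|_{L^2(\Omega)}^2},
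\end{equation}
where $B(a)$ is a polynomial in $\|a\|_{H^1(\Omega)}$ and $\|\partial_za\|_{L^3(\Omega)}$.
The same exponential factor appears in the Lyapunov function used afterwards by Lin, Liu and Lu \cite{LLL26} for the stochastic equations, on the class $a\in H^1\cap L^8$, $\partial_za\in L^4$.
In \eqref{old} it is the Gronwall factor $\exp(C\int_0^\infty\|\nabla v\|_{L^2(\Omega)}^2\,dt)$, whose exponent is proportional to the dissipated energy.

We show that the energy in the exponent can be replaced by its square root, and that no regularity beyond $H^1$ is needed.
Put $a_* := |\Omega|^{-1}\int_\Omega a$ in the Neumann case and $a_* := 0$ in the Dirichlet case, and let
\begin{equation*}
	E := \|a-a_*\|_{L^2(\Omega)} \le \|a\|_{L^2(\Omega)}.
\end{equation*}

\begin{thm} \label{main}
Let $a\in H^1(\Omega)$ be horizontally periodic with $\divH\bar a=0$, and let $a=0$ on $\Gamma_b$ in the Dirichlet case.
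Then the strong solution of \eqref{PE} with \eqref{Neu} or \eqref{Dir} satisfies
\begin{equation} \label{new}
	\|\nabla v(t)\|_{L^2(\Omega)}^2 + \int_0^t\|\nabla^2v\|_{L^2(\Omega)}^2\,ds \le C\big(\|\nabla a\|_{L^2(\Omega)}^2 + \|\nabla a\|_{L^2(\Omega)}^9\big)e^{CE} \qquad \forall t\ge0,
\end{equation}
where $C$ depends only on $\Omega$. In particular,
\begin{equation*}
	\sup_{t\ge0}\|v(t)\|_{H^1(\Omega)}^2 + \int_0^\infty\|\nabla^2v\|_{L^2(\Omega)}^2\,ds \le C\big(\|a\|_{H^1(\Omega)}^2 + \|a\|_{H^1(\Omega)}^9\big)e^{C\|a\|_{L^2(\Omega)}}.
\end{equation*}
\end{thm}

For positive times this yields a decaying bound that involves the $L^2$-norm of the data only. The possibility of a decaying bound in the Dirichlet case was pointed out in \cite[Remark 1(iv)]{Kas26}.

\begin{cor} \label{decay}
There is $\gamma>0$, depending only on $\Omega$, such that under the assumptions of Theorem \ref{main}
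\begin{equation*}
	\|v(t)-a_*\|_{H^1(\Omega)}^2 + \int_t^\infty\|\nabla^2v\|_{L^2(\Omega)}^2\,ds \le C(1+t^{-9/2})\,E^2e^{-2\gamma t}\exp\big(CEe^{-\gamma t}\big) \qquad \forall t>0.
\end{equation*}
\end{cor}

Our second theorem identifies a setting in which the exponent is sharp.
The pressure gradient is a depth-independent force which only redistributes energy, since $\nabla_H\pi\cdot\bar v = \divH(\pi\bar v)$. We add a small force of the same nature.
Let $\mathcal M$ be the Hardy--Littlewood maximal operator acting on periodic functions of $(x,y)$, and let $\delta\in(0,1]$.
By a \emph{$\delta$-perturbed solution} we mean a smooth solution on some interval $[0,T]$ of \eqref{PE} and \eqref{Neu}, with $a_*=0$, in which the right-hand side of the momentum equation is replaced by a field $F(x,y,t)$ such that, for some smooth $J(x,y,t)$,
\begin{gather}
	\divH F = 0, \qquad \int_GF=0, \qquad F\cdot\bar v = \divH J, \label{F1} \\
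	|F|\le\delta\,\mathcal M\big(\overline{|v||\nabla_Hv|}\big), \qquad |J|\le\delta\,|\bar v|\,\mathcal M\big(\overline{|v|^2}\big). \label{F2}
\end{gather}

\begin{thm} \label{sharp}
There are constants $C,c>0$, depending only on $\Omega$, such that the following holds for all $\delta\in(0,1]$.

{\rm (i)} Every $\delta$-perturbed solution satisfies \eqref{new} on $[0,T]$.

{\rm (ii)} For every $E\ge C/\delta$ there is a $\delta$-perturbed solution with
\begin{equation*}
	\|a\|_{L^2(\Omega)} = E, \qquad \|a\|_{H^1(\Omega)}\le CE, \qquad \|\nabla v(T)\|_{L^2(\Omega)}\ge cEe^{c\delta E}.
\end{equation*}
\end{thm}

\begin{rem}
We do not know whether the unperturbed equations admit a bound that is polynomial in $\|a\|_{H^1(\Omega)}$, and Theorem \ref{sharp} gives no lower bound for them.
It shows that replacing $e^{CE}$ by $e^{o(E)}$ in \eqref{new} would require a structure that is destroyed by arbitrarily small perturbations of the form \eqref{F1}--\eqref{F2}. For $z$-independent flows, the enstrophy identity is such a structure.
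\end{rem}

The exponential factor in Theorem \ref{main} comes entirely from the next estimate. We write $v_z := \partial_zv$.

\begin{prop} \label{key}
Under the assumptions of Theorem \ref{main}, suppose that $a_*=0$, and set $K_0 := \|a\|_{L^4(\Omega)}^4+\|\nabla a\|_{L^2(\Omega)}^2$. Then, for all $t\ge0$,
\begin{equation*}
	\|v(t)\|_{L^4(\Omega)}^4 + \|v_z(t)\|_{L^2(\Omega)}^2 + \int_0^t\Big(\big\||v||\nabla v|\big\|_{L^2(\Omega)}^2 + \|\nabla v_z\|_{L^2(\Omega)}^2\Big)ds \le CK_0e^{CE}.
\end{equation*}
\end{prop}

Proposition \ref{key} is proved in Section \ref{sec2}, without the Gronwall inequality.
We test the equation with $\mu(|v|)^2v$, where the weight $\mu(s)$ equals $1$ for small $s$ and grows linearly for large $s$.
The transition is spread over an interval of length about $\Lambda$ in $\log s$.
A constant weight would annihilate the pressure, and our weight leaves a pressure term of size $\Lambda^{-1}Y^{1/2}D$, where $Y$ is the modified energy and $D$ its dissipation.
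This term can be absorbed once $\Lambda$ is a large multiple of $E$. Returning from $Y$ to the $L^4$-norm then costs a factor $e^{C\Lambda}$.
The principle that a nearly linear function of a solenoidal field is nearly orthogonal to gradients is familiar, for power weights, from Iwaniec and Sbordone \cite{IwSb94}.
The representation of the pressure, and the coupling with an estimate for $v_z$, follow \cite{KuZi07, CLT2016, HiKa2016, Kas26}.

In Section \ref{sec3} we deduce Theorem \ref{main} and Corollary \ref{decay}.
The term $wv_z$ was controlled in \cite{Kas26} through higher integrability of $v_z$. We estimate the other factor instead, using that the contribution of $\partial_z(wv)$ to the $L^2$-estimate for $w$ vanishes identically.
(An evolution equation for $w$ was used earlier in \cite{FGHHKW20}, in the study of the hydrostatic limit.)
Theorem \ref{sharp} is proved in Section \ref{sec4}.

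From now on $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, while norms on $G$ are written in full. We use $(\cdot,\cdot)_\Omega$ and $(\cdot,\cdot)_G$ for the $L^2$-inner products. Unless stated otherwise, constants $C$ depend only on $\Omega$.
For a function $\phi$ on $\Omega$ we set
\begin{equation*}
	[\phi] := \big(\overline{|\phi|^2}\big)^{1/2},
\end{equation*}
which is a function on $G$. Since $|\nabla_H[\phi]|\le[\nabla_H\phi]$, the two dimensional Ladyzhenskaya inequality gives
\begin{equation} \label{Lady}
	\big\|[\phi]\big\|_{L^4(G)}^2\le C\|\phi\|_2\big(\|\phi\|_2+\|\nabla_H\phi\|_2\big).
\end{equation}

\section{Proof of Proposition \ref{key}} \label{sec2}
By \cite[Theorem 3.1, Proposition 3.2 and Theorem 3.3]{GGHHK2020}, for $a$ as in Theorem \ref{main} there is a unique solution which belongs to $C([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))$ for every $T<\infty$, and it is smooth for $t>0$. This justifies the computations below.

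Let $a_*=0$. In the Neumann case $\int_\Omega v=0$ for all times. Hence in both cases we have a Poincar\'e inequality with some $\gamma=\gamma(\Omega)>0$, as well as the energy equality:
\begin{equation} \label{energy}
	\gamma\|v\|_2^2\le\|\nabla v\|_2^2, \qquad \frac12\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2=0.
\end{equation}
In particular $\|v(t)\|_2\le Ee^{-\gamma t}$, and we may assume $E>0$.

Let $\tau := v_z|_{\Gamma_b}$, which is zero in the Neumann case. As $v_z=0$ on $\Gamma_u$,
\begin{equation} \label{trace}
	\|\tau\|_{L^2(G)}^2\le2\|v_z\|_2\|\partial_zv_z\|_2, \qquad \|v_z\|_2\le h\|\partial_zv_z\|_2.
\end{equation}
Since $u\cdot\nabla v=\divH(v\otimes v)+\partial_z(wv)$, the vertical average of \eqref{PE} is
\begin{equation*}
	\partial_t\bar v-\Delta_H\bar v+\divH R+h^{-1}\tau+\nabla_H\pi=0, \qquad R := \overline{v\otimes v}.
\end{equation*}
Let $Q := \nabla_H\Delta_H^{-1}\divH$ be the orthogonal projection onto gradients in $L^2(G)$. Then $\pi=\pi_1+\pi_2$, where
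\begin{equation} \label{pressure}
	\pi_1=-\Delta_H^{-1}\divH\divH R, \qquad \nabla_H\pi_1=-Q\divH R, \qquad \nabla_H\pi_2=-h^{-1}Q\tau.
\end{equation}
By the Calder\'on--Zygmund theorem, $Q$ and the map $R\mapsto\pi_1$ are bounded on $L^p(G)$ for $1<p<\infty$.

\subsection{Step 1: the weight}
Let $\Lambda$ and $M$ be parameters, to be fixed in Step 4, such that
\begin{equation} \label{param}
	\Lambda\ge1, \qquad M\ge\max\{E,\Lambda^2e^\Lambda\}, \qquad\text{and put}\qquad L := Me^\Lambda.
\end{equation}
No constant $C$ below depends on them. Define $\mu:[0,\infty)\to[1,\infty)$ by
\begin{equation*}
	\mu(s)=1 \quad (s\le M), \qquad s=M\mu(s)\,e^{\Lambda(1-1/\mu(s))} \quad (s\ge M).
\end{equation*}
This function is continuous and piecewise smooth, and $s\mu'=\mu^2/(\Lambda+\mu)$ for $s>M$. Hence
\begin{equation} \label{mu1}
	0\le s\mu'(s)\le\min\Big\{\mu(s),\frac{\mu(s)^2}\Lambda\Big\}, \qquad \frac sL\le\mu(s)\le\max\Big\{1,\frac sM\Big\}.
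\end{equation}
In particular $\mu(s)$ and $s/\mu(s)$ are nondecreasing.
For $0<r\le s$, \eqref{mu1} gives $1/\mu(r)-1/\mu(s)\le\Lambda^{-1}\log(s/r)\le\Lambda^{-1}s/r$. Multiplying by $\mu(r)\mu(s)(\mu(r)+\mu(s))$ we obtain
\begin{equation} \label{mu2}
	0\le\mu(s)^2-\mu(r)^2\le\frac2\Lambda\,\mu(r)\mu(s)^2\,\frac sr \qquad (0<r\le s).
\end{equation}
Since $\mu(s)r/s\le\mu(r)\le\mu(s)$ for $r\le s$, the function $\Phi(s) := \int_0^s\mu(r)^2r\,dr$ satisfies
\begin{equation} \label{Phi}
	\tfrac14s^2\mu(s)^2\le\Phi(s)\le\tfrac12s^2\mu(s)^2.
\end{equation}

To move weights across singular integrals we use the following lemma. Its proof is the Marcinkiewicz interpolation argument in Orlicz classes (cf.\ \cite{Zyg56}).

\begin{lem} \label{CZ}
Let $S$ be a sublinear operator which is bounded on $L^{3/2}(G)$ and on $L^5(G)$, and let $(A_1,A_2)$ be one of the pairs
\begin{equation*}
	\big(s\mu(s)^3,\ s/\mu(s)\big), \qquad \big(s^2,\ \mu(s)^2\big).
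\end{equation*}
If $\rho\ge0$ is bounded and $|\phi|\le A_1(\rho)$ on $G$, then
\begin{equation*}
	\|A_2(\rho)\,S\phi\|_{L^2(G)}\le C_S\|\rho\mu(\rho)\|_{L^4(G)}^2,
\end{equation*}
where $C_S$ depends only on the two operator norms of $S$.
\end{lem}

\begin{proof}
In both cases $A_1$ is an increasing bijection of $[0,\infty)$, $A_2$ is nondecreasing, $A_2/A_1$ is nonincreasing, and $A_1A_2=s^2\mu^2$.
Set $N(s) := s^2A_2(A_1^{-1}(s))^2$. Then $N(s)/s^2$ is nondecreasing and $N(s)/s^4$ is nonincreasing, whence
\begin{equation*}
	N(s)\le4\int_0^s\frac{N(\sigma)}\sigma\,d\sigma, \qquad s^{3/2}\int_0^s\frac{N(\sigma)}{\sigma^{5/2}}\,d\sigma+s^5\int_s^\infty\frac{N(\sigma)}{\sigma^6}\,d\sigma\le3N(s).
\end{equation*}
Splitting $\phi$ at height $\sigma$ and using the Chebyshev inequality, we have
\begin{equation*}
	\big|\{|S\phi|>\sigma\}\big|\le C_S\sigma^{-3/2}\int_{\{|\phi|>\sigma\}}|\phi|^{3/2}+C_S\sigma^{-5}\int_{\{|\phi|\le\sigma\}}|\phi|^5.
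\end{equation*}
Integration against $N(\sigma)\,d\sigma/\sigma$ yields $\int_GN(|S\phi|)\le C_S\int_GN(|\phi|)\le C_S\int_GN(A_1(\rho))$.
By considering separately the points where $|S\phi|\le A_1(\rho)$ and those where $|S\phi|>A_1(\rho)$, we see that
\begin{equation*}
	A_2(\rho)^2|S\phi|^2\le N(A_1(\rho))+N(|S\phi|).
\end{equation*}
As $N(A_1(\rho))=\rho^4\mu(\rho)^4$, the lemma follows.
\end{proof}

\subsection{Step 2: estimate for the modified energy}
Set
\begin{equation*}
	V := \mu(|v|)v, \qquad D := \int_\Omega\mu(|v|)^2|\nabla v|^2, \qquad f := [V], \qquad g := \big[\mu(|v|)\nabla v\big],
\end{equation*}
so that $D=h\|g\|_{L^2(G)}^2$.
We multiply \eqref{PE} by $\mu(|v|)^2v$ and integrate over $\Omega$. The convection term becomes $\int_\Omega u\cdot\nabla\Phi(|v|)=0$. The viscous term is at least $D$, because $\mu'\ge0$ and $v\cdot v_z=0$ on $\Gamma_u\cup\Gamma_b$. Thus
\begin{equation} \label{start}
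	\frac d{dt}\int_\Omega\Phi(|v|)+D\le-h\big(\nabla_H\pi_1+\nabla_H\pi_2,\ \overline{\mu(|v|)^2v}\big)_G.
\end{equation}
By \eqref{mu1} we have $|\nabla V|\le2\mu(|v|)|\nabla v|$. Also $\|V\|_1\le\|v\|_1+M^{-1}\|v\|_2^2\le C\|v\|_2\le CD^{1/2}$, by \eqref{energy} and $M\ge E$.
Hence $\|V\|_2\le C(\|\nabla V\|_2+\|V\|_1)\le CD^{1/2}$, and \eqref{Lady} gives
\begin{equation} \label{f4}
	\|f\|_{L^4(G)}^2\le C\|V\|_2D^{1/2}.
\end{equation}

Only $\bar v$ is horizontally solenoidal, so we compare $\mu(|v|)$ with a weight that is independent of $z$. Define $\rho=\rho(x,y,t)\ge0$ by
\begin{equation*}
	\rho\,\mu(\rho)=f,
\end{equation*}
and decompose
\begin{equation} \label{decomp}
	\overline{\mu(|v|)^2v}=\mu(\rho)^2\bar v+W, \qquad W := \overline{\big(\mu(|v|)^2-\mu(\rho)^2\big)v}.
\end{equation}

\begin{lem} \label{point}
For each $t>0$ the function $\rho$ is Lipschitz, and almost everywhere on $G$
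\begin{gather}
	\overline{|v|^2}\le2\rho^2, \qquad \overline{|v||\nabla v|}\le\sqrt2\,\frac\rho{\mu(\rho)}\,g, \label{pt1} \\
	|W|\le\frac4\Lambda\,\rho\mu(\rho)^3, \qquad |\bar v|\,\big|\nabla_H\big(\mu(\rho)^2\big)\big|\le\frac{4\sqrt2}\Lambda\,\mu(\rho)^2g. \label{pt2}
\end{gather}
\end{lem}

\begin{proof}
Where $\rho=0$, the velocity $v$ vanishes on the whole vertical segment and the inequalities are trivial. Let $\rho>0$.
Distinguishing the cases $|v|\le\rho$ and $|v|>\rho$, and using the monotonicity of $\mu(s)$ and $s/\mu(s)$, we find
\begin{equation*}
	|v|^2\le\rho^2+\frac{|V|^2}{\mu(\rho)^2}, \qquad \frac{|v|^2}{\mu(|v|)^2}\le\frac{\rho^2}{\mu(\rho)^2}+\frac{|V|^2}{\mu(\rho)^4}.
\end{equation*}
Since $\overline{|V|^2}=\rho^2\mu(\rho)^2$, averaging in $z$ and the Cauchy--Schwarz inequality give \eqref{pt1}.
In the same two cases we apply \eqref{mu2} with $(r,s)=(|v|,\rho)$ and $(r,s)=(\rho,|v|)$, respectively, to get
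\begin{equation*}
	\big|\mu(|v|)^2-\mu(\rho)^2\big|\,|v|\le\frac2\Lambda\Big(\rho\mu(\rho)^3+\frac{\mu(\rho)}\rho|V|^2\Big).
\end{equation*}
Its average gives the bound for $W$.
Finally, $f$ is Lipschitz with $|\nabla_Hf|\le2g$, and $(s\mu(s))'\ge\mu(s)\ge1$. So $\rho$ is Lipschitz and $\mu(\rho)|\nabla_H\rho|\le2g$. By \eqref{mu1},
\begin{equation*}
	\rho\,\big|\nabla_H\big(\mu(\rho)^2\big)\big|\le\frac2\Lambda\mu(\rho)^3|\nabla_H\rho|\le\frac4\Lambda\mu(\rho)^2g,
\end{equation*}
and it remains to note that $|\bar v|\le\sqrt2\rho$.
\end{proof}

From \eqref{pressure}, \eqref{decomp}, the symmetry of $Q$ and $\divH\bar v=0$, we obtain
\begin{equation*}
	\big(\nabla_H\pi_1,\overline{\mu(|v|)^2v}\big)_G=-(\divH R,QW)_G-\big(\pi_1,\ \bar v\cdot\nabla_H(\mu(\rho)^2)\big)_G.
\end{equation*}
We have $|\divH R|\le C\,\overline{|v||\nabla v|}$. Lemma \ref{point}, and Lemma \ref{CZ} with the first pair, $S=Q$ and $\phi=\Lambda W/4$, give
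\begin{equation} \label{I1}
	|(\divH R,QW)_G|\le C\|g\|_{L^2(G)}\Big\|\frac\rho{\mu(\rho)}QW\Big\|_{L^2(G)}\le\frac C\Lambda\|g\|_{L^2(G)}\|f\|_{L^4(G)}^2.
\end{equation}
Similarly $|R|\le2\rho^2$. Lemma \ref{CZ} with the second pair, $S=\Delta_H^{-1}\divH\divH$ and $\phi=R/2$ gives
\begin{equation} \label{I2}
	\big|\big(\pi_1,\ \bar v\cdot\nabla_H(\mu(\rho)^2)\big)_G\big|\le\frac C\Lambda\|g\|_{L^2(G)}\|\mu(\rho)^2\pi_1\|_{L^2(G)}\le\frac C\Lambda\|g\|_{L^2(G)}\|f\|_{L^4(G)}^2.
\end{equation}
For $\pi_2$ we use $(\nabla_H\pi_2,\bar v)_G=0$. Because $\mu=1$ on $[0,M]$, we have $(\mu(|v|)^2-1)|v|\le|V|^2/M$, and so
\begin{equation*}
	\big|\big(\nabla_H\pi_2,\overline{\mu(|v|)^2v}\big)_G\big|=\big|\big(\nabla_H\pi_2,\overline{(\mu(|v|)^2-1)v}\big)_G\big|\le\frac CM\|\tau\|_{L^2(G)}\|f\|_{L^4(G)}^2.
\end{equation*}
Inserting these three bounds and \eqref{f4} into \eqref{start}, we arrive at
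\begin{equation} \label{step2}
	\frac d{dt}\int_\Omega\Phi(|v|)+D\le C\Big(\frac{D^{1/2}}\Lambda+\frac{\|\tau\|_{L^2(G)}}M\Big)\|V\|_2D^{1/2}.
\end{equation}

\subsection{Step 3: estimate for $v_z\in L^\infty_tL^2(\Omega)$}
This step is standard (cf.\ \cite[Section 3.1]{Kas26}). Multiply \eqref{PE} by $-\partial_zv_z$ and integrate by parts.
On each of $\Gamma_u$ and $\Gamma_b$ either $v_z$ or $u$ vanishes, so the only boundary term comes from the pressure:
\begin{equation*}
	\frac12\frac d{dt}\|v_z\|_2^2+\|\nabla v_z\|_2^2=-(v_z\cdot\nabla_Hv,v_z)_\Omega+(\divH v,|v_z|^2)_\Omega-(\nabla_H\pi,\tau)_G.
\end{equation*}
After a horizontal integration by parts, the first two terms on the right are bounded by $C\||v||v_z|\|_2\|\nabla_Hv_z\|_2$.
By \eqref{pressure}, the last one is bounded by $C\||v||\nabla v|\|_2^2+C\|\tau\|_{L^2(G)}^2$.
Thus \eqref{trace} and the Young inequality yield, with some $C_1=C_1(\Omega)\ge1$,
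\begin{equation} \label{step3}
	\frac d{dt}\|v_z\|_2^2+\|\nabla v_z\|_2^2\le C_1\Big(\big\||v||\nabla v|\big\|_2^2+\|v_z\|_2^2\Big)\le2C_1L^2D.
\end{equation}
The last inequality holds because $\max\{1,|v|\}\le L\mu(|v|)$.

\subsection{Step 4: choice of the parameters}
Let $\kappa := (4C_1L^2)^{-1}$ and
\begin{equation*}
	Y := \int_\Omega\Phi(|v|)+\kappa\|v_z\|_2^2, \qquad Z := D+\kappa\|\nabla v_z\|_2^2.
\end{equation*}
The function $Y$ is continuous on $[0,\infty)$, and $\|V\|_2^2\le4Y$ by \eqref{Phi}.
From \eqref{trace} we get $\|\tau\|_{L^2(G)}^2\le2\kappa^{-1/2}Z\le CLZ$. Hence, by \eqref{param},
\begin{equation*}
	\frac{\|\tau\|_{L^2(G)}}M\le C\Big(\frac{e^\Lambda}M\Big)^{1/2}Z^{1/2}\le\frac C\Lambda Z^{1/2}.
\end{equation*}
Adding $\kappa$ times \eqref{step3} to \eqref{step2}, we therefore obtain
\begin{equation} \label{ode}
	\frac{dY}{dt}+\frac12Z\le\frac{C_2}\Lambda\,Y^{1/2}Z,
\end{equation}
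where $C_2\ge1$ depends only on $\Omega$. We now choose
\begin{equation*}
	\Lambda := 1+4C_2E, \qquad M := \Lambda^2e^\Lambda+K_0^{1/2}/E,
\end{equation*}
which satisfy \eqref{param}. By \eqref{mu1} and \eqref{Phi},
\begin{equation*}
	Y(0)\le\frac{E^2}2+\frac{\|a\|_4^4}{2M^2}+\frac{\|\partial_za\|_2^2}{4M^2}\le\frac{E^2}2+\frac{K_0}{2M^2}<E^2.
\end{equation*}
As long as $Y\le E^2$, inequality \eqref{ode} gives $Y'+Z/4\le0$. Consequently $Y$ never reaches $E^2$, and
\begin{equation*}
	Y(t)+\frac14\int_0^tZ\,ds\le E^2 \qquad\forall t\ge0.
\end{equation*}
Since $|v|\le L\mu(|v|)$, we have $\|v\|_4^4+\|v_z\|_2^2\le CL^2Y$ and $\||v||\nabla v|\|_2^2+\|\nabla v_z\|_2^2\le CL^2Z$.
Finally, $E^2\le CK_0$ by the Poincar\'e inequality, so that
\begin{equation*}
	L^2E^2\le2e^{2\Lambda}\big(\Lambda^4e^{2\Lambda}E^2+K_0\big)\le CK_0e^{CE}.
\end{equation*}
This proves Proposition \ref{key}. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{decay}} \label{sec3}
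In the Neumann case, $v((x,y)+ta_*,z,t)-a_*$ is the solution with initial velocity $a-a_*$, and its spatial derivatives have the same norms as those of $v$. We may thus assume $a_*=0$.
Let $K := CK_0e^{CE}\ge K_0$ be the bound of Proposition \ref{key}. Since $\|a\|_4^4\le\|a\|_2\|a\|_6^3\le CE\|\nabla a\|_2^3$,
\begin{equation} \label{K}
	K\le C\big(\|\nabla a\|_2^2+\|\nabla a\|_2^3\big)e^{CE}.
\end{equation}

\subsection{Step 1: estimate for $w\in L^\infty_tL^2(\Omega)$}
Define $\varphi$ by $\partial_z\varphi=-w$ and $\bar\varphi=0$, and let $\psi := \nabla_H\varphi$. Then $\bar\psi=0$ and $\partial_z\psi=-\nabla_Hw$, so
\begin{equation} \label{psi}
	|\psi|\le h\,[\nabla_Hw] \quad\text{in } G\times[-h,0].
\end{equation}
We test \eqref{PE} with $\psi$. The pressure drops out because $\bar\psi=0$. Using $\divH v=-\partial_zw$, and $w=0$ on $\Gamma_u\cup\Gamma_b$, we compute
\begin{align*}
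	(\partial_tv-\Delta_Hv,\psi)_\Omega&=\big(\partial_z(\partial_tw-\Delta_Hw),\varphi\big)_\Omega=\frac12\frac d{dt}\|w\|_2^2+\|\nabla_Hw\|_2^2, \\
	-(\partial_zv_z,\psi)_\Omega&=(\tau,\psi|_{\Gamma_b})_G-(v_z,\nabla_Hw)_\Omega=(\tau,\psi|_{\Gamma_b})_G+\|\partial_zw\|_2^2.
\end{align*}
The vertical part of the convection term cancels:
\begin{equation*}
	(\partial_z(wv),\psi)_\Omega=(wv,\nabla_Hw)_\Omega=-\frac12\int_\Omega w^2\divH v=\frac16\int_\Omega\partial_z(w^3)=0.
\end{equation*}
Therefore
\begin{equation*}
	\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=-(\divH(v\otimes v),\psi)_\Omega-(\tau,\psi|_{\Gamma_b})_G.
\end{equation*}
By \eqref{psi} and \eqref{trace}, the right-hand side is at most $C(\||v||\nabla v|\|_2+\|\nabla v_z\|_2)\|\nabla_Hw\|_2$.
We apply the Young inequality and integrate in time. As $\|w(0)\|_2\le C\|\nabla a\|_2$, Proposition \ref{key} gives
\begin{equation} \label{w}
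	\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,ds\le CK \qquad\forall t\ge0.
\end{equation}

\subsection{Step 2: estimate for $\nabla_Hv\in L^\infty_tL^2(\Omega)$}
Fix $T<\infty$ and consider the finite quantity
\begin{equation*}
	X := \sup_{0\le t\le T}\|\nabla_Hv(t)\|_2^2+\int_0^T\|\nabla\nabla_Hv\|_2^2\,dt.
\end{equation*}
Testing \eqref{PE} with $-\Delta_Hv$ again removes the pressure, and leads to
\begin{equation} \label{hor}
	\frac d{dt}\|\nabla_Hv\|_2^2+\|\nabla\nabla_Hv\|_2^2\le C\big\||v||\nabla_Hv|\big\|_2^2+C\|wv_z\|_2^2.
\end{equation}
Each of $\phi=w$, $v_z$, $\nabla_Hv$ satisfies $\|\phi\|_2\le C\|\nabla\phi\|_2$, since the first two vanish on $\Gamma_u$ and the third has mean zero. For these functions \eqref{Lady} implies
\begin{equation*}
	\int_0^T\!\!\int_G[\phi]^4\,dt\le C\sup_{0\le t\le T}\|\phi\|_2^2\int_0^T\|\nabla\phi\|_2^2\,dt.
\end{equation*}
The right-hand side is at most $CK^2$ for $\phi=w$ by \eqref{w}, at most $CK^2$ for $\phi=v_z$ by Proposition \ref{key}, and at most $CX^2$ for $\phi=\nabla_Hv$.
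Moreover $w^2\le2\int_{-h}^0|w||\partial_zw|\,dz\le C[w][\nabla_Hv]$. The H\"older inequality on $G\times(0,T)$ now gives
\begin{equation*}
	\int_0^T\|wv_z\|_2^2\,dt\le C\int_0^T\!\!\int_G[w]\,[\nabla_Hv]\,[v_z]^2\,dt\le CK^{3/2}X^{1/2}.
\end{equation*}
Integrating \eqref{hor}, we find $X\le CK+CK^{3/2}X^{1/2}$, and hence $X\le C(K+K^3)$ for every $T$.
Together with the bound for $v_z$ in Proposition \ref{key} and with \eqref{K}, this proves \eqref{new}.
The second assertion of Theorem \ref{main} follows from $\|v(t)\|_2\le\|a\|_2$. \qed

\subsection{Step 3: decay}
Let $t>0$, $\theta := \min\{t,1\}$ and $E_t := Ee^{-\gamma t}$. By \eqref{energy} we have $\|v\|_2\le CE_t$ on $[t-\theta,t]$, and there is $t_0\in(t-\theta,t)$ with $\|\nabla v(t_0)\|_2^2\le CE_t^2/\theta$.
Applying \eqref{new} with initial time $t_0$, we obtain
\begin{equation*}
	\|\nabla v(t)\|_2^2+\int_t^\infty\|\nabla^2v\|_2^2\,ds\le C\theta^{-9/2}E_t^2(1+E_t^7)e^{CE_t}.
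\end{equation*}
Since $1+E_t^7\le Ce^{E_t}$, Corollary \ref{decay} follows. \qed

\section{Proof of Theorem \ref{sharp}} \label{sec4}
\subsection{Step 1: the upper bound}
We go through the places in Sections \ref{sec2} and \ref{sec3} where the momentum equation is used.
By \eqref{F1}, the mean of $v$ stays zero, and \eqref{energy} and \eqref{pressure} are unchanged.
Being independent of $z$, the force is orthogonal to $\psi$ and, by \eqref{Neu}, to $\partial_zv_z$. It therefore does not enter the derivations of \eqref{step3} and \eqref{w}.
The maximal inequality gives $\|F\|_2\le C\||v||\nabla_Hv|\|_2$, so \eqref{hor} remains valid.

It remains to treat the new term in \eqref{start}. By \eqref{decomp} and \eqref{F1}, it is $h$ times
\begin{equation*}
	(F,W)_G-\big(J,\nabla_H(\mu(\rho)^2)\big)_G.
\end{equation*}
From \eqref{F2}, Lemma \ref{point}, and Lemma \ref{CZ} with the second pair and $S=\mathcal M$, we get
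\begin{equation*}
	\big|\big(J,\nabla_H(\mu(\rho)^2)\big)_G\big|\le\frac C\Lambda\|g\|_{L^2(G)}\big\|\mu(\rho)^2\mathcal M\big(\overline{|v|^2}\big)\big\|_{L^2(G)}\le\frac C\Lambda\|g\|_{L^2(G)}\|f\|_{L^4(G)}^2.
\end{equation*}
For the other term let $q := \overline{|v||\nabla_Hv|}$. At a fixed time, choose measurably a disc centered at each point such that the associated averaging operator $P$ satisfies $\mathcal Mq\le2Pq$.
The operator $P$ is linear and dominated by $\mathcal M$. Its adjoint $P^*$ is thus bounded on $L^p(G)$ for $1<p<\infty$, uniformly in the choice of discs.
Lemma \ref{point}, and Lemma \ref{CZ} with the first pair and $S=P^*$, give
\begin{equation*}
	|(F,W)_G|\le2(q,P^*|W|)_G\le C\|g\|_{L^2(G)}\Big\|\frac\rho{\mu(\rho)}P^*|W|\Big\|_{L^2(G)}\le\frac C\Lambda\|g\|_{L^2(G)}\|f\|_{L^4(G)}^2.
\end{equation*}
These are the same bounds as \eqref{I1} and \eqref{I2}. Hence \eqref{step2} holds, and (i) follows as before.

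\subsection{Step 2: the lower bound}
We construct a shrinking circular vortex. Move the origin to the center of $G$, write $\xi=(x,y)$ and $r=|\xi|$, and let $e_r$, $e_\theta$ be the polar unit vectors.
Fix a smooth function $\chi$ on $[0,\infty)$ which is a multiple of $r$ near $0$, positive on $(0,1/4)$, nonincreasing near $1/4$, and zero for $r\ge1/4$.
Normalize it so that $U := \chi(r)e_\theta$ has $\|U\|_2=1$, and put $\beta := \|\nabla U\|_2^2$. The fields
\begin{equation*}
	F_1 := \beta(U+\xi\cdot\nabla_HU), \qquad F_2 := -\Delta_HU-\beta U
\end{equation*}
are smooth, supported in $\{r\le1/4\}$, and equal to radial functions times $e_\theta$. So they are solenoidal and have mean zero. Integration by parts shows that $(F_j,U)_G=0$.
Hence $F_j\cdot U=\divH J_j$, where
\begin{equation*}
	J_j := \frac{e_r}r\int_0^r(F_j\cdot U)(s)\,s\,ds=-\frac{e_r}r\int_r^{\infty}(F_j\cdot U)(s)\,s\,ds
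\end{equation*}
is smooth. We have $|J_j|\le C|U|$. This follows from the first formula near $r=0$, from the second near $r=1/4$, and from the positivity of $\chi$ in between.

For $\varepsilon>0$, define $\alpha(t)$ and $\lambda(t)\ge1$ by
\begin{equation*}
	\alpha'=-\beta\lambda^2\alpha, \qquad \alpha(0)=E, \qquad \lambda=e^{\varepsilon(E-\alpha)},
\end{equation*}
and let $T$ be the finite time at which $\alpha(T)=E/2$. Set $v := \alpha\lambda U(\lambda\xi)$ and $w := 0$.
The convection term is the gradient of a radial function which is constant for $r\ge1/4$, and we cancel it by the pressure.
Since $\lambda'=\varepsilon\beta\alpha\lambda^3$, the remaining force $F=\partial_tv-\Delta v$ satisfies \eqref{F1} with
\begin{equation*}
	F=\alpha^2\lambda^3\big(\varepsilon F_1+\alpha^{-1}F_2\big)(\lambda\xi), \qquad J=\alpha^3\lambda^3\big(\varepsilon J_1+\alpha^{-1}J_2\big)(\lambda\xi).
\end{equation*}
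Both fields vanish for $r\ge1/(4\lambda)$. At a point with $r\le1/(4\lambda)$, averaging over the disc of radius $1/(2\lambda)$ shows that
\begin{equation*}
	\mathcal M(|v||\nabla_Hv|)\ge c\alpha^2\lambda^3, \qquad \mathcal M(|v|^2)\ge c\alpha^2\lambda^2.
\end{equation*}
Thus there is $C_3=C_3(\Omega)$ such that \eqref{F2} holds whenever $C_3(\varepsilon+\alpha^{-1})\le\delta$.
This is the case on $[0,T]$ if $\varepsilon=\delta/(2C_3)$ and $E\ge4C_3/\delta$.
The initial velocity is $a=EU$, while
\begin{equation*}
	\|\nabla v(T)\|_2=\beta^{1/2}\alpha(T)\lambda(T)=\tfrac12\beta^{1/2}E\,e^{\varepsilon E/2}.
\end{equation*}
This proves (ii). \qed

\end{document}
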